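\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{steps}{\smallskip\small\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\qquad\=\qquad\=\kill}{\end{tabbing}\smallskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\del}{\backslash}

\title{Derandomizing Random Contraction for\\ Polymatroids and Hedge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Random contraction gives an approximation scheme and quasi-polynomial exact algorithms for minimum hedge cut. We remove the randomness from these results, keep their exponents up to constant factors, and do so for all polymatroids of bounded cogirth-density ratio. If every minor of a rank-\(r\) polymatroid on \(m\) elements has ratio at most \(c\), then a \((1+\eps)\)-approximate minimum cut is computable deterministically in \(m^{O(1)}r^{O(c\log(1/\eps))}\) time. For fixed \(c\), an exact minimum cut is computable in quasi-polynomial time, and for integer weights in time fixed-parameter tractable in its weight. In the oracle model these exponents are optimal up to constant factors, even for randomized algorithms. In particular, hedge \(k\)-cut has a deterministic polynomial-time approximation scheme for every fixed \(k\).

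For \(m\) hedges of span at most \(s\) on \(n\) vertices, we list all minimum \(k\)-cuts deterministically in \(g(k,s)(mn)^{O(k)}\) time, up to a factor polynomial in the length of the weights. Hedge \(k\)-cut of bounded span is therefore in P for fixed \(k\), with an exponent independent of the span.
\end{abstract}

\section{Introduction}

Karger's contraction algorithm finds a minimum cut of a graph by merging the ends of random edges \citep{Karger93}. It works because the minimum cut is no heavier than the average degree, before and after any contraction. Tree packing turns the same inequality into deterministic algorithms \citep{Karger00,Thorup08}. Cong, Xu, and Zhao show that this is a fact about matroids: when the cogirth-density ratio stays below \(c\) under contraction, a packing of the bases of a truncation finds a minimum cocircuit deterministically, with exponent \(O(c)\) \citep{CXZ26}.

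The contraction method reaches further than matroids. In a \emph{hedgegraph} the edges come in groups, called hedges, and a cut pays once for each hedge it removes. This models links that fail together \citep{Coudert07}, and the resulting problem is also known as global label cut. Ghaffari, Karger, and Panigrahi give a contraction algorithm that approximates the minimum hedge cut \(\lambda\) within \(1+\eps\) in \(n^{O(\log(1/\eps))}\) time, and hence finds it exactly in \(n^{O(\log\lambda)}\) time \citep{GKP17}. Chandrasekaran, Xu, and Yu extend this to \(k\)-cuts. They also solve hedge \(k\)-cut exactly in \(n^{O(ks)}\) time when each hedge forms at most \(s\) connected components, a parameter called the \emph{span} \citep{CXY21}. Fomin et al.\ show that hedge cut is fixed-parameter tractable in \(\lambda\) \citep{FGKLS25}. All of these algorithms are randomized. Chandrasekaran, Chekuri, and Zhu unify the contraction algorithms for hypergraphs and hedgegraphs as algorithms for a minimum quotient of a polymatroid \citep{CCZ26}, and we adopt their setting.

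The existing deterministic methods do not carry over. One element of a polymatroid can hold almost all of the rank, so a packed spanning set that meets the optimum in few elements need not leave a small residual problem. Hypergraphs are the case \(s=1\), and their deterministic \(k\)-cut algorithm rests on uncrossing and minimum terminal cuts \citep{CC22}. Already at \(s=2\) the cut function is not submodular. The best deterministic guarantee we know for hedge cut is an \(O(\log n)\) approximation of its value \citep{CCWZ25}, and we know of no deterministic polynomial-time algorithm for span two.

\textbf{Our results.} Let \(f\) be an integer polymatroid of rank \(r\) on \(m\) weighted elements, given by a value oracle. A cut is a set whose removal lowers the rank, and \(\lambda\) is the minimum weight of a cut. The cogirth-density ratio of \(f\) is \(\lambda r/\sum_e w_ef(e)\), which for matroids is the ratio of \citep{CXZ26}. Suppose that every minor has ratio at most \(c\). Hedgegraphs satisfy this with \(c=2\). The following algorithms are deterministic.

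\begin{itemize}
\item A cut of weight at most \((1+\eps)\lambda\) is computable in \(m^{O(1)}r^{O(c\log(1/\eps))}\) time, without knowledge of \(c\) (Theorem~\ref{thm:ptas}).
\item A minimum cut is computable in \((mr)^{O(c\log r)}\) time for arbitrary weights (Theorem~\ref{thm:real}). For integer weights it is computable in \(m^{O(1)}(2+\lambda/L)^{O(L)}\) time, where \(L=c\log r\) (Theorem~\ref{thm:integer}). The latter bound is at most \(2^{O(\lambda)}m^{O(1)}r^{O(c)}\).
\item The same bounds, with \(kc\) in place of \(c\), hold for lowering the rank by \(k\). They apply to hedge \(k\)-cut and to labelled perturbed graphic matroids (Corollary~\ref{cor:hedge}).
\item All minimum \(k\)-cuts of a hedgegraph of span \(s\) can be listed in \(g(k,s)(mn)^{O(k)}\) time, up to a factor polynomial in the length of the weights (Theorem~\ref{thm:span}).
\end{itemize}

Table~\ref{tbl:hedge} compares these bounds with the randomized ones. We make no attempt to match the constants in the exponents. In the last row, our bound removes the span from the exponent of \(n\), but it has \(m^{O(k)}\) where the randomized bound has \(m^{O(1)}\).

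\begin{table}[!htbp]
\centering
\caption{Hedge cuts on \(n\) vertices and \(m\) hedges. Factors polynomial in the input size are omitted. The two bounds in the second row agree up to such factors and the constants in the \(O\)-notation.}\label{tbl:hedge}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Randomized & Deterministic (this paper)\\
\midrule
\((1+\eps)\)-approximate cut & \(n^{O(\log(1/\eps))}\) \citep{GKP17} & \(n^{O(\log(1/\eps))}\)\\[2pt]
exact cut, unit weights & \(\binom{O(\log n)+\lambda}{\lambda}\) \citep{FGKLS25} & \((2+\lambda/\log n)^{O(\log n)}\)\\[2pt]
exact \(k\)-cut, span \(s\) & \(n^{O(ks)}\) \citep{CXY21} & \(g(k,s)\,(mn)^{O(k)}\)\\
\bottomrule
\end{tabular}
\end{table}

Our method packs sequences of elements, which we call \emph{streams}. We first rewrite contraction so that it reads its elements from a stream and uses randomness only to guess which blocks of the stream avoid the optimum. The correct guesses have inverse polynomial probability, so all sufficiently likely guesses can be followed at once. We then build each stream greedily so that it serves all of these guesses together, and we balance the streams so that one of them meets the optimum rarely. The greedy step combines pessimistic estimators \citep{Raghavan88} with multiplicative-weights packing \citep{Young95,GK07}. The split into large and small elements comes from \citep{GKP17}, and trading deletions against contractions comes from \citep{FGKLS25}. For bounded span we add two ingredients: a scaling scheme that locates the optimal set of hedges ever more precisely, and the specialist algorithm of Freund et al.\ \citep{FSSW97}, which predicts the side of the cut on which a vertex lies.

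The exponents cannot be improved by more than constant factors. Theorem~\ref{thm:lower} proves this for the first two items in the oracle model, and it applies to randomized algorithms. Thus the exact polynomial bound for matroids has no extension to polymatroids. For explicit hedgegraphs, ETH rules out an exact algorithm with running time \((mn)^{o(\log n/(\log\log n)^2)}\) \citep{JLMPS23}, and it rules out exponent \(o(k)\) for \(k\)-cut already in graphs; see \citep{GHLL22}.

\section{Preliminaries}

A \textbf{polymatroid} is a monotone submodular function \(f:2^E\to\mathbb Z_{\ge0}\) with \(f(\varnothing)=0\). We write \(m:=|E|\), \(A+e:=A\cup\{e\}\), and \(f(e\mid A):=f(A+e)-f(A)\). An \textbf{instance} \(P\) consists of a polymatroid, weights \(w:E\to\mathbb R_{>0}\), and an integer \textbf{target} \(r\ge\max\{1,f(E)\}\). Inputs have \(r=f(E)\), and larger targets arise from deletion. Put \(\rho(A):=r-f(A)\). A set \(A\) is \textbf{nonspanning} if \(\rho(A)>0\), and a \textbf{cut} is the complement of a nonspanning set. The \textbf{cogirth} \(\lambda(P)\) is the minimum weight of a cut. It is zero exactly when \(f(E)<r\). Elements of weight zero can be placed in the cut in advance, so positivity of \(w\) is no restriction.

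For nonspanning \(A\), the \textbf{contraction} \(P/A\) has ground set \(E\setminus A\), function \(X\mapsto f(A\cup X)-f(A)\), and target \(\rho(A)\). Its cuts are the cuts of \(P\) disjoint from \(A\). The \textbf{deletion} \(P\del D\) restricts \(f\) to \(E\setminus D\) and keeps the target. A set \(X\subseteq E\setminus D\) is a cut of \(P\del D\) exactly when \(X\cup D\) is a cut of \(P\). Consequently, if \(C\) is a minimum cut of \(P\), \(A\cap C=\varnothing\), and \(D\subseteq C\), then \(C\setminus D\) is a minimum cut of \(P/A\del D\).

A \textbf{minor} of \(f\) is a restriction of a contraction of \(f\). For \(c\ge1\), a weighted polymatroid is \textbf{\(c\)-dense} if every minor \(f'\) of positive rank \(r'\), taken with target \(r'\), has a cut of weight at most \(c\sum_e w_ef'(e)/r'\). An instance is \(c\)-dense if its polymatroid is. This property passes to deletions and contractions. Every \(c\)-dense instance satisfies
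\begin{equation}\label{eq:dense}
\lambda(P)\,r\ \le\ c\sum_{e\in E}w_ef(e),
\end{equation}
since the left side vanishes when \(r>f(E)\).

A \textbf{hedgegraph} \(G\) has a set \(V\) of \(n\) vertices and a set \(E\) of \(m\) weighted \textbf{hedges}, each a set of edges on \(V\). The \textbf{components} of a hedge are the vertex sets of the connected components formed by its edges, isolated vertices excluded. The \textbf{span} of \(G\) is the largest number of components of a hedge. A \textbf{\(k\)-cut} is a set of hedges whose removal leaves at least \(k\) connected components. The polymatroid of \(G\) assigns to a set of hedges the graphic rank of their union.

We write \(\log\) for the binary logarithm, take \(0<\eps\le1/2\), and read \(m\) and \(r\) as at least \(2\) in running times. We count oracle calls and arithmetic operations. For rational inputs, the numbers we compute have length polynomial in the input length and the stated running time.

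\section{Packing streams}

\subsection{Stream packing}

A \textbf{stream} is a finite sequence of elements of \(E\), with repetition allowed. A \textbf{reader} with \textbf{threshold} \(\tau\) is a randomized procedure that requests the terms of a stream one at a time. With each request it announces a vector \(u\in[0,1]^E\) satisfying \(\sum_ew_eu(e)\ge\tau\), and if it then receives \(e\), it \textbf{earns} \(u(e)\). It may halt with an output, or abort. Each of its random choices is drawn from an explicitly listed distribution. Its \textbf{delay} is the longest time it computes without making a request.

A \textbf{run} on a stream is a sequence of outcomes of the random choices, continued until the reader halts, aborts, or makes a request beyond the end of the stream. In the last case the run is \textbf{waiting}. The probabilities of the runs on a fixed stream sum to one.

Fix a set \(C\subseteq E\), and declare some outputs \textbf{good} for \(C\). For \(H\ge1\), the reader \textbf{\((\eps,H)\)-tracks} \(C\) if the following holds on every stream. If \(j\) terms of the stream lie in \(C\), then some run of probability at least \(2^{-H}(1-\eps^2/4)^j\) either halts with a good output, or is waiting and has earned at most \(j+H\) in total.

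\begin{algorithm}[H]\caption{Stream packing.}\label{alg:streams}
\begin{steps}
\(\textsc{StreamPacking}(\text{reader},w,\tau,\gamma,\eps,H)\):
\+\\ \(R\gets8H/\eps^2\), \ \(S\gets(1+2\eps)R-2\), \ \(N\gets\lceil\tau\log(2m)/(\gamma\eps)\rceil\)
\\ \(z_e\gets1\) for every \(e\in E\)
\\ repeat \(N\) times
\+\\ start an empty stream and set \(y\gets0\)
\\ while \(y<S\) and some run on the stream is live
\+\\ \(\bar u\gets\) the average of the vectors announced by the live runs, weighted by value
\\ append to the stream an element \(e\) maximizing \(w_e\bar u(e)/z_e\)
\\ \(y\gets y+\bar u(e)\), \ \(z_e\gets(1+\eps\gamma/w_e)\,z_e\)
\-\\ record the output of every halted run of probability at least \(2^{-5H}\)
\-\\ return the recorded outputs
\end{steps}
\end{algorithm}

In Algorithm~\ref{alg:streams}, a run is \textbf{live} if it is waiting and has probability at least \(2^{-5H}\). The \textbf{value} of a run is its probability times \(\prod(1-\eps x)\), where \(x\) ranges over the amounts it has earned. The algorithm does not depend on \(C\).

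\begin{lemma}\label{lem:streams}
Suppose \(0<\gamma\le w_e\le\tau\) for all \(e\). Given a reader with threshold \(\tau\), Algorithm~\ref{alg:streams} returns at most \(2^{5H}N\) outputs, in time polynomial in \(m\), \(\tau/\gamma\), \(1/\eps\), \(2^H\), and the delay. If the reader \((\eps,H)\)-tracks \(C\) and \((1+4\eps)w(C)\le\tau\), then one of these outputs is good for \(C\).
\end{lemma}

\begin{proof}
We first show that no element is used too often. Let \(Z:=\sum_ez_e\). Since \(\sum_ew_e\bar u(e)\ge\tau\), the appended element has \(w_e\bar u(e)/z_e\ge\tau/Z\). The step therefore increases \(Z\) by \(\eps\gamma z_e/w_e\le\eps\gamma\bar u(e)Z/\tau\). In each stream \(y\) stays below \(S+1\), so at all times
\[
\ln Z\ \le\ \ln m+\eps\gamma N(S+1)/\tau\ \le\ \eps\gamma N(S+2)/\tau .
\]
Suppose \(e\) has been appended \(n_e\) times over all streams. Then \(n_e\ln(1+\eps\gamma/w_e)\le\ln Z\). Using \(\ln(1+x)\ge x/(1+\eps)\) for \(0\le x\le\eps\), we obtain
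\begin{equation}\label{eq:load}
n_e\ \le\ (1+\eps)N(S+2)\,w_e/\tau\ \le\ (1+4\eps)NR\,w_e/\tau .
\end{equation}
The streams thus have total length at most \(3NRm\). On each stream at most \(2^{5H}\) runs have probability at least \(2^{-5H}\), and we find them by a search that discards every less likely branch. This gives the bounds on the time and the number of outputs.

Now let \(C\) be as in the statement. By \eqref{eq:load}, one of the \(N\) finished streams has at most \(R\) terms in \(C\). On this stream, the run promised by tracking has probability at least \(2^{-H}2^{-\eps^2R/2}=2^{-5H}\). If it halts, then its good output is recorded. Suppose instead that it is waiting. It is then live, so the stream was closed with \(y\ge S\).

Let \(\Phi\) be the total value of the live runs while this stream is built. Initially \(\Phi\le1\). Appending \(e\) multiplies the value of a live run announcing \(u\) by \(1-\eps u(e)\), and the run then divides this value among its continuations. Hence \(\Phi\) is multiplied by at most \(1-\eps\bar u(e)\), and at the end
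\[
\Phi\ \le\ \exp(-\eps S)\ \le\ \exp\bigl(-\eps(1+\eps)R-7H\bigr).
\]
On the other hand, \(1-\eps x\ge\exp(-\eps(1+\eps)x)\) for \(x\in[0,1]\), and the promised run has earned at most \(R+H\). Its value alone is at least
\[
2^{-5H}\exp\bigl(-\eps(1+\eps)(R+H)\bigr)\ \ge\ \exp\bigl(-\eps(1+\eps)R-5H\bigr),
\]
a contradiction.
\end{proof}

A reader for weights \(w\) is also a reader, with the same threshold, for any weights \(w'\ge w\). We use this to raise very small weights before applying Lemma~\ref{lem:streams}.

\subsection{Contracting along a stream}

Fix an instance \(P\) and a parameter \(K\ge1\). For nonspanning \(A\), define the \textbf{score} of an element and the \textbf{price} of \(A\) by
\[
u_A(e):=\min\Bigl\{1,\ \frac{K f(e\mid A)}{\rho(A)}\Bigr\},\qquad \pi(A):=\sum_{e\in E}w_eu_A(e).
\]
An element is \textbf{large} at \(A\) if its score is \(1\), and \(\Lambda(A)\) denotes the set of large elements. If \(P\) is \(c\)-dense, then \eqref{eq:dense} applied to \(P/A\del\Lambda(A)\) gives
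\begin{equation}\label{eq:price}
w(\Lambda(A))+\frac Kc\,\lambda\bigl(P/A\del\Lambda(A)\bigr)\ \le\ \pi(A).
\end{equation}
A set of low price thus exposes part of a light cut. Algorithm~\ref{alg:advance} is a reader with threshold \(\tau\) that searches for such a set. It collects elements of small score in a pending block \(B\), and it treats each element of score at least \(1/2\) as a block of its own. A block that is \textbf{offered} is accepted with probability \(a\) and rejected otherwise.

\begin{algorithm}[H]\caption{Contraction along a stream.}\label{alg:advance}
\begin{steps}
\(\textsc{Advance}(P,A,K,\tau,a)\):
\+\\ \(B\gets\varnothing\), \ \(\beta\gets0\)
\\ while \(\pi(A)\ge\tau\)
\+\\ if \(\beta\ge1/2\) or \(\pi(A\cup B)<\tau\)
\+\\ offer \(B\), and if it is accepted, set \(A\gets A\cup B\)
\\ \(B\gets\varnothing\), \ \(\beta\gets0\)
\-\\ else
\+\\ announce \(u:=u_{A\cup B}\) and receive \(e\)
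\\ if \(u(e)<1/2\)
\+\\ \(B\gets B+e\), \ \(\beta\gets\beta+u(e)\)
\-\\ else offer \(\{e\}\), and if it is accepted
\+\\ \(A\gets A+e\), \ \(B\gets\varnothing\), \ \(\beta\gets0\), and abort if \(\rho(A)=0\)
\-\-\-\\ return \(A\)
\end{steps}
\end{algorithm}

Adding an element of score \(x<1/2\) to \(B\) multiplies \(\rho(A\cup B)\) by exactly \(1-x/K\). In particular \(A\cup B\) stays nonspanning. Given a cut \(C\) disjoint from the initial set \(A\), the \textbf{faithful} run accepts a block exactly when the block is disjoint from \(C\).

\begin{lemma}\label{lem:advance}
On every stream, the faithful run of Algorithm~\ref{alg:advance} has the following properties.
\begin{enumerate}
\item The set \(A\) stays disjoint from \(C\), and the run does not abort.
\item Every acceptance, except possibly one that ends the call, multiplies \(\rho(A)\) by at most \(\exp(-1/(4K))\).
\item If the run has made \(i\) acceptances and received \(j\) terms in \(C\), then it has made at most \(j\) rejections. It has earned at most \(j+2i+1\) if it is waiting, and at most \(j+2i\) if the call has returned.
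\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because a set disjoint from a cut is nonspanning.

The set \(A\) does not change while a block \(B\) is being collected. If \(B\) is accepted with \(\beta\ge1/2\), then \(\rho(A\cup B)\le\exp(-\beta/K)\rho(A)\). If it is accepted with \(\pi(A\cup B)<\tau\), then the call ends. If a singleton \(\{e\}\) of score at least \(1/2\) is accepted, then \(\beta<1/2\), so \(\rho(A\cup B)\ge(1-\beta/K)\rho(A)\ge\rho(A)/2\). Submodularity then gives
\[
f(e\mid A)\ \ge\ f(e\mid A\cup B)\ \ge\ \frac{\rho(A\cup B)}{2K}\ \ge\ \frac{\rho(A)}{4K}.
\]
This proves the second claim.

Each term of the stream enters exactly one block, and each rejected block contains a term in \(C\). So there are at most \(j\) rejections. The terms of one block earn at most \(1\) in total. Every block is rejected, accepted, dropped when a singleton is accepted, or still pending. There are at most \(j\), \(i\), \(i\), and \(1\) blocks of these four kinds, and none is pending once the call returns.
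\end{proof}

The next statement needs no density assumption.

\begin{proposition}\label{prop:cheap}
Given an instance \(P\), \(K\ge1\), and \(b>0\), we can compute deterministically in \(m^{O(1)}r^{O(K\log(1/\eps))}\) time a list of nonspanning sets of price less than \((1+7\eps)b\), such that every cut of weight at most \(b\) is disjoint from a listed set.
\end{proposition}

\begin{proof}
Let \(C\) be a cut with \(w(C)\le b\). It avoids \(A_0:=\{e:w_e>b\}\), so we return the empty list if \(A_0\) is spanning. Otherwise take the reader \(\textsc{Advance}(P,A_0,K,\tau,\eps^2/4)\) with \(\tau:=(1+7\eps)b\). The elements of \(A_0\) have score zero, so this is a reader over \(E\setminus A_0\). Call an output good if it is disjoint from \(C\).

By Lemma~\ref{lem:advance}, the faithful run makes at most \(1+4K\ln r\) acceptances. The reader therefore \((\eps,H)\)-tracks \(C\) with \(H:=\lceil(1+4K\ln r)\log(4/\eps^2)\rceil\). Put \(\gamma:=\eps b/m\) and \(w'_e:=\max\{w_e,\gamma\}\). Then \((1+4\eps)w'(C)\le(1+4\eps)(1+\eps)b\le\tau\), and Lemma~\ref{lem:streams} with weights \(w'\) gives the list.
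\end{proof}

If \(\lambda(P)>0\) and \(e\) is the heaviest element of a minimum cut, then \(w_e\le\lambda(P)\le mw_e\). Hence one of the \textbf{trial values} \(b=w_e(1+\eps)^i\), with \(e\in E\) and \(0\le i\le\lceil\log_{1+\eps}m\rceil\), lies between \(\lambda(P)\) and \((1+\eps)\lambda(P)\).

\begin{theorem}\label{thm:ptas}
Let \(P\) be a \(c\)-dense instance with \(m\) elements and target \(r\). A cut of weight at most \((1+\eps)\lambda(P)\) is computable deterministically in \(m^{O(1)}r^{O(c\log(1/\eps))}\) time, by an algorithm that is not given \(c\).
\end{theorem}

\begin{proof}
Suppose first that we have a value \(K\ge2c\). If \(f(E)<r\), return the empty cut. Otherwise apply Proposition~\ref{prop:cheap} with accuracy \(\eps/12\) to every trial value for that accuracy, and let \(A\) be the cheapest set found. Then
\begin{equation}\label{eq:certificate}
\pi(A)\ \le\ (1+7\eps/12)(1+\eps/12)\lambda(P)\ \le\ (1+\eps)\lambda(P).
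\end{equation}
Put \(P':=P/A\del\Lambda(A)\). By \eqref{eq:price}, \(w(\Lambda(A))+2\lambda(P')\le\pi(A)<2\lambda(P)\). So \(P'\ne P\), and \(P'\) has fewer elements. Recursively find a cut \(X\) of \(P'\) with \(w(X)\le(1+\eps)\lambda(P')\le2\lambda(P')\). Then \(\Lambda(A)\cup X\) is a cut of \(P\) of weight at most \(\pi(A)\). There are at most \(m\) recursive calls.

Inequality \eqref{eq:certificate} holds for every \(K\ge1\). We may therefore try \(K=2,4,8,\dots\), abandon a value if some call fails to remove an element, and stop when the cut found weighs at most the price computed in the first call. This happens for some \(K<4c\).
\end{proof}

\subsection{Exact algorithms}

\begin{theorem}\label{thm:real}
A minimum cut of a \(c\)-dense instance with \(m\) elements, target \(r\), and arbitrary positive weights is computable deterministically in \((mr)^{O(c\log r)}\) time.
\end{theorem}

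\begin{proof}
Put \(K:=7c\), \(D:=\{e:f(e)\ge r/(2K)\}\), and \(Q:=P\del D\). We return the lightest of the following candidates. For each nonspanning \(\{e\}\subseteq D\), take a recursively computed minimum cut of \(P/e\). If \(\lambda(Q)=0\), take \(D\). If \(\lambda(Q)>0\), apply Proposition~\ref{prop:cheap} to \(Q\) with \(\eps=1/2\) and every trial value. For each listed \(A\) with \(\rho(A)\le r/2\), take \(D\) together with a recursively computed minimum cut of \(Q/A\).

Let \(C\) be a minimum cut. If \(D\not\subseteq C\), a candidate of the first kind is optimal. So assume \(D\subseteq C\) and \(\lambda(Q)>0\). Some listed \(A\) avoids \(C\setminus D\) and has price less than \(\frac92\cdot\frac32\lambda(Q)<7\lambda(Q)\). Since \(\lambda(Q/A)\ge\lambda(Q)\), inequality \eqref{eq:price} shows that some element \(e\) of \(Q\) is large at \(A\). Then \(\rho(A)\le Kf(e\mid A)\le Kf(e)<r/2\), so \(A\) yields an optimal candidate.

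Along a path of the recursion there are \(O(c\log r)\) calls of the first kind, each one of at most \(m\) choices. There are at most \(\log r\) calls of the last kind, each one of \(m^{O(1)}r^{O(c)}\) choices.
\end{proof}

For small integer weights we cannot afford \(m\) choices per contraction. We instead let the reader guess, one large element at a time, whether it lies in the cut.

\begin{theorem}\label{thm:integer}
Let \(P\) be a \(c\)-dense instance with \(m\) elements, target \(r\), and positive integer weights, and put \(L:=c\log r\). A minimum cut is computable deterministically in \(m^{O(1)}(2+\lambda(P)/L)^{O(L)}\) time.
\end{theorem}

\begin{proof}
Assume \(\lambda(P)>0\). Theorem~\ref{thm:ptas} gives an integer \(\ell\) with \(\lambda(P)\le\ell\le\frac32\lambda(P)\). If \(\ell\ge L^2\), then \(\ell\le(\ell/L)^2\), and Theorem~\ref{thm:ptas} with \(\eps=1/(2\ell)\) is exact and fast enough. So assume \(\ell<L^2\). Put
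\[
K:=6c,\qquad q:=\lceil\log(2L)\rceil,\qquad h:=\lceil L/q\rceil+1,\qquad d:=\lceil\ell/q\rceil .
\]

A \textbf{phase} takes an instance \(Q\) obtained from \(P\) by deletions and contractions, with \(0<\lambda(Q)\le\ell\). For each \(b\in\{1,\dots,\ell\}\) it applies Lemma~\ref{lem:streams}, with \(\tau=3b\), \(\gamma=1\), and \(\eps=1/2\), to the following reader over the elements of weight at most \(b\). Start with \(D:=\varnothing\) and \(A:=\{e:w_e>b\}\), and repeat two steps.
\begin{enumerate}
\item Set \(A\gets\textsc{Advance}(Q,A,K,3b,1/16)\).
\item Scan \(\Lambda(A)\setminus D\), accepting each element with probability \(1/(2+\ell/L)\). A rejected element joins \(D\). An accepted element joins \(A\) and ends the scan.
\end{enumerate}
The reader aborts if \(A\) is spanning or meets \(D\). It outputs \((A,D)\) as soon as (i) it has made \(h\) acceptances in the two steps together, or (ii) \(|D|=d\), or (iii) a scan ends without an acceptance.

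Let \(C\) be a minimum cut of \(Q\), and take \(b=\lambda(Q)\). Consider the run that accepts exactly the blocks and elements that avoid \(C\). It keeps \(A\cap C=\varnothing\) and \(D\subseteq C\), so \(C\setminus D\) is a minimum cut of \(Q':=Q/A\del D\). Each way of halting makes progress. In case (i), every acceptance that ends a call of \textsc{Advance}, except possibly the last, is followed by the acceptance of a large element. By Lemma~\ref{lem:advance}, at least \((h-1)/2\) acceptances therefore multiply \(\rho(A)\) by at most \(\exp(-1/(4K))\), and the target drops by a factor \(r^{\Omega(1/q)}\). In case (ii), the cogirth drops by at least \(\ell/q\). In case (iii), \(\Lambda(A)\subseteq D\), so \eqref{eq:price} gives \(\lambda(Q')\le3bc/K=\lambda(Q)/2\). Call an output good if \(A\cap C=\varnothing\), \(D\subseteq C\), and one of these three kinds of progress occurs.

The run makes at most \(h\) acceptances, and its at most \(d\) rejections in scans have joint probability \(2^{-O(h)}\). By Lemma~\ref{lem:advance}, the reader \((1/2,H)\)-tracks \(C\) with \(H=O(h\log(2+\ell/L))\). The phase thus produces \(O(\ell^2\log m)\,2^{5H}\) pairs, one of them good.

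We apply phases recursively to the instances \(Q/A\del D\), to depth \(O(q)\). A branch stops when its deleted elements form a cut of \(P\), and we return the lightest such cut. Each kind of progress can occur only \(O(q)\) times, so a branch of good pairs reaches a minimum cut. Since \(qh=O(L)\), the total time is
\[
m^{O(1)}(\ell\log m)^{O(q)}\,(2+\ell/L)^{O(L)} .
\]
Finally, \(\ell<L^2\) gives \((\ell\log m)^{O(q)}\le2^{O(q^2+(\log\log m)^2)}\le2^{O(L)}m^{O(1)}\).
\end{proof}

\section{Hedgegraphs of bounded span}

In this section \(G\) has span at most \(s\ge1\) and positive integer weights, \(2\le k\le n\), and \(\lambda\) is the minimum weight of a \(k\)-cut. The \textbf{distance} between two sets of hedges is the weight of their symmetric difference. We maintain a short list of sets such that every minimum \(k\)-cut is within distance \(b\) of a listed set, and we repeatedly halve \(b\). Lemma~\ref{lem:separated} keeps the list short, and Lemma~\ref{lem:refine} improves its precision.

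For a colouring \(\chi:V\to\{1,\dots,k\}\), let \(C(\chi)\) be the set of hedges with a component that is not monochromatic. It is a \(k\)-cut when \(\chi\) is surjective, and every minimum \(k\)-cut has this form. For a partition \(\cP\) of \(V\) and a set \(A\) of hedges, \(\cP/A\) is the partition obtained by merging the parts joined by edges of \(A\). For a part \(Y\), let \(\partial Y\) be the set of hedges with an edge leaving \(Y\). If \(|\cP|\ge k\) and \(T\) is a set of \(k-1\) parts, then \(\partial T:=\bigcup_{Y\in T}\partial Y\) is a \(k\)-cut. A hedge \(e\) with \(|\cP|-|\cP/e|=d\) forms at most \(\min\{d,s\}\) nontrivial components on the parts of \(\cP\), so
\begin{equation}\label{eq:touch}
|\{Y\in\cP:e\in\partial Y\}|\ \le\ d+\min\{d,s\}.
\end{equation}

The first lemma uses the averaging over \(k-1\) random vertices that underlies the contraction algorithm of \citep{CXY21}.

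\begin{lemma}\label{lem:separated}
Put \(\Gamma_0:=2m\,k^{4(k+s)}n^{4k}\), and let \(b>0\). A family of \(k\)-cuts of weight at most \(\lambda+b\) with pairwise distances at least \(6b\) has fewer than \(9\Gamma_0^2\) members.
\end{lemma}

\begin{proof}
Start with the partition into singletons. Let each hedge \(e\) fire at the times of an independent Poisson process of rate \(w_e\), replacing \(\cP\) by \(\cP/e\). We first show that the partition \(\cP_t\) at time \(t\) satisfies
\begin{equation}\label{eq:reliability}
\Pr[\,|\cP_t|\ge k\,]\ \le\ \Gamma_0\exp(-\lambda t).
\end{equation}

Put \(n_0:=4(k+s)\) and \(J:=mk^{n_0}\). If \(|\cP|\le n_0\), let \(X(\cP)\) consist of all surjective colourings constant on the parts of \(\cP\), and put \(\Psi(\cP):=0\). Otherwise let \(X(\cP)\) consist of the surjective colourings constant on the parts of \(\cP/e\) for some hedge \(e\) with \(|\cP/e|\le n_0\), and put \(\Psi(\cP):=J|\cP|^{4k}\). In both cases \(|X(\cP)|\le J\). The potential \(\Gamma(\cP):=|X(\cP)|+\Psi(\cP)\) is at most \(\Gamma_0\), and it is at least \(1\) when \(|\cP|\ge k\).

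If \(|\cP|>n_0\), let \(p_e\) be the probability that \(e\notin\partial T\) for a uniformly random set \(T\) of \(k-1\) parts. Otherwise put \(p_e:=1\). We claim that
\begin{equation}\label{eq:drift}
\Gamma(\cP/e)\ \le\ |\{\chi\in X(\cP):e\notin C(\chi)\}|+p_e\Psi(\cP).
\end{equation}
If \(\cP/e=\cP\), this is an equality. If \(|\cP/e|\le n_0\), then every colouring counted by \(\Gamma(\cP/e)\) is counted by the first term. In the remaining case, write \(\nu:=|\cP|\) and \(\nu':=|\cP/e|=\nu-d\), where \(n_0<\nu'<\nu\). Let \(v\) be the left side of \eqref{eq:touch}. Then \(p_e\ge(1-v/(\nu-k))^{k-1}\), and
\[
1-\frac v{\nu-k}\ \ge\ \Bigl(\frac{\nu'}\nu\Bigr)^4 .
\]
Indeed, if \(d\le\nu/8\), then \(v\le2d\) makes the left side at least \(1-8d/(3\nu)\ge(1-d/\nu)^4\). If \(d>\nu/8\), then \(v\le d+s\) makes it at least \((\nu'-k-s)/\nu\ge3\nu'/(4\nu)\), and \((7/8)^3<3/4\). Hence
\[
p_e\Psi(\cP)\ \ge\ J\nu^4(\nu')^{4k-4}\ \ge\ J\bigl((\nu')^{4k}+1\bigr)\ \ge\ \Gamma(\cP/e),
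\]
which proves \eqref{eq:drift}.

All the sets \(C(\chi)\) and \(\partial T\) above weigh at least \(\lambda\). So \eqref{eq:drift} gives \(\sum_ew_e(\Gamma(\cP)-\Gamma(\cP/e))\ge\lambda\Gamma(\cP)\). Thus \(\frac{d}{dt}\mathbb E\,\Gamma(\cP_t)\le-\lambda\,\mathbb E\,\Gamma(\cP_t)\), and \eqref{eq:reliability} follows.

Put \(x:=3\Gamma_0\) and \(t:=(\ln x)/b\), and suppose the family has \(x^2\) members. With probability at least \(\exp(-\lambda t)/x\), no hedge of a given member has fired by time \(t\), and then \(|\cP_t|\ge k\). The union of two members weighs at least \(\lambda+3b\), so two of these events occur together with probability at most \(\exp(-\lambda t)/x^3\). Inclusion--exclusion gives \(\Pr[\,|\cP_t|\ge k\,]\ge(x/2)\exp(-\lambda t)\), contradicting \eqref{eq:reliability}.
\end{proof}

Suppose now that a set \(D\subseteq E\) is within distance \(b\) of a minimum \(k\)-cut. Outside \(D\) the cut weighs at most \(b\), so there we can contract along streams. When the price becomes low, we continue by predicting the colours of the parts. Put
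\[
\tau:=6b,\quad \theta:=\frac b{56k},\quad K:=\frac{4\tau}\theta,\quad \alpha:=\frac\tau\theta\ln(4k^s),\quad M:=\exp(2\alpha),\quad n_1:=\min\{n,16k^M\}.
\]
Thus \(K=O(k)\), \(\alpha=O(sk\log k)\), and \(M\) is an integer depending only on \(k\) and \(s\). Let \(E':=\{e\notin D:w_e\le b\}\). For a partition \(\cP\) with at least two parts, let \(P_\cP\) be the instance on \(E'\) with function \(A\mapsto|\cP|-|\cP/A|\) and target \(|\cP|-1\).

The predictions use the specialist update of \citep{FSSW97}. An \textbf{expert} is a hedge together with a colour for each of its components, so a hedge has at most \(k^s\) experts. Experts carry nonnegative \textbf{masses}. A \textbf{vote} colours a given list of parts one by one. At a part \(Y\), the experts of the hedges in \(\partial Y\) are awake, and each proposes the colour of its first component that meets \(Y\). Colour \(i\) is drawn with probability \(p_i\), the share of the awake mass that proposes it. Awake experts that proposed the drawn colour \(i\) have their masses divided by \(p_i\), and the other awake experts get mass zero. This preserves the total mass. A vote aborts if the awake mass is zero. To keep numbers short, we round each updated mass down to \(O(\log n)\) significant bits, with relative error at most \(1/(16n)\).

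\begin{algorithm}[H]\caption{The refining reader.}\label{alg:refine}
\begin{steps}
\(\textsc{Refine}(G,D,b)\):
\+\\ \(\cP\gets\) the partition into connected components of the hedges outside \(D\cup E'\)
\\ create the experts of every \(e\in D\), each with mass \(1/(mk^s)\)
\\ repeat for \(t:=\lceil8\ln n\rceil+1\) rounds, aborting if \(|\cP|<k\)
\+\\ \(A\gets\textsc{Advance}(P_\cP,\varnothing,K,\tau,1/16)\), \ \(\Lambda\gets\Lambda(A)\), \ \(\cP\gets\cP/A\)
\\ if \(|\cP|\le16k\)
\+\\ colour the parts uniformly at random, obtaining \(\chi'\)
\\ output \(C(\chi')\) if \(\chi'\) is surjective, and abort otherwise
\-\\ with probability \(1/2\), output \(\partial T\) for a uniformly random set \(T\) of \(k-1\) parts
\\ call a part \(Y\) \emph{light} if \(w((\partial Y\cap E')\setminus\Lambda)\le\theta\)
\\ split the light parts into \(2k\) groups whose sizes differ by at most \(1\)
\\ select the parts in \(k\) uniformly random groups
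\\ halve all masses, and create new experts for every \(e\in\Lambda\), each with mass \(w_e/(2\tau k^s)\)
\\ do one of the following, each with probability \(1/2\)
\+\\ \emph{sampling:} hold a vote on the selected parts, and merge those of equal colour
\\ \emph{listing:} list the outcomes of that vote of probability at least \(1/M\), changing no mass,
\+\\ and merge the selected parts that have equal colours in every listed outcome
\-\-\-\\ abort
\end{steps}
\end{algorithm}

\begin{lemma}\label{lem:refine}
Given \(D\subseteq E\) and \(b>0\), we can compute deterministically, in \((mn)^{O(k)}n_1^{O(sk\log k)}\) time, a list of \(k\)-cuts with the following property. For every minimum \(k\)-cut \(C\) within distance \(b\) of \(D\), some listed \(C'\) has \(w(C'\setminus C)\le b/28\).
\end{lemma}

\begin{proof}
Fix such a cut \(C=C(\chi)\), and call an output \(C'\) good if \(w(C'\setminus C)\le b/28\). Algorithm~\ref{alg:refine} is a reader over \(E'\) with threshold \(\tau\). We show that it \((1/2,H)\)-tracks \(C\cap E'\) with
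\begin{equation}\label{eq:H}
H=O(k\log(mn)+\alpha\log n_1).
\end{equation}
With the weights \(\max\{w_e,b/m\}\), the set \(C\cap E'\) weighs at most \(2b=\tau/3\). The delay is at most \((mn)^{O(k)}M^{O(1)}\). Lemma~\ref{lem:streams} then completes the proof.

\emph{The run.} We describe a run in which \(\chi\) stays constant on every part of \(\cP\). This holds initially, since \(w(C\setminus D)\le b\). While it holds, \(C\cap E'\) is a cut of \(P_\cP\), and we run \textsc{Advance} faithfully. When the call returns, the price is below \(\tau\). Hence \(w(\Lambda)<\tau\), so the total mass of the experts never exceeds \(1\). By \eqref{eq:touch}, the price bound also gives
\[
\sum_{Y\in\cP}w\bigl((\partial Y\cap E')\setminus\Lambda\bigr)\ \le\ 2\tau|\cP|/K\ =\ \theta|\cP|/2,
\]
so at least half of the parts are light.

If \(|\cP|\le16k\), the run draws \(\chi\) and outputs \(C\). Otherwise, call a light part \(Y\) \emph{weak} if \(w((\partial Y\cap(D\cup\Lambda))\setminus C)\le\theta\). A weak part has \(w(\partial Y\setminus C)\le2\theta\). If there are at least \(k-1\) weak parts, the run takes \(k-1\) of them as \(T\), and \(\partial T\) is good. If there are fewer, it selects \(k\) groups that contain no weak part.

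For \(e\notin C\), the \emph{true} expert of \(e\) is the one that agrees with \(\chi\). Whenever it is awake at a part \(Y\), it proposes the colour \(\chi(Y)\). Our run draws only the colours of \(\chi\), so true experts keep positive mass. No selected part is weak, so a true expert is awake at each of them. The vote therefore agrees with \(\chi\) with positive probability, which in round \(i\) we write as \(\exp(-\ell_i)\). The run chooses listing if \(\ell_i\le2\alpha\) and \(|\cP|\ge16k^M\). In that case the colouring given by \(\chi\) is listed. Otherwise the run chooses sampling and draws the colours of \(\chi\). Either way it merges only parts of equal colour under \(\chi\).

At least \(|\cP|/4-k\) parts are selected. Sampling merges them into at most \(k\le|\cP|/16\) parts. Listing produces at most \(M\) outcomes, so it merges them into at most \(k^M\le|\cP|/16\) parts. Each round thus multiplies \(|\cP|\) by at most \(7/8\). The run halts with a good output within \(t\) rounds, unless the stream ends first. It colours at most \(8n\) parts in all, so rounding costs each true expert a factor of at most \(2\).

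\emph{The probability of the sampled votes.} Consider a round \(i\) in which the run samples. Let \(\ell_Y:=\ln(1/p_{\chi(Y)})\) be the loss at a selected part \(Y\), so that \(\ell_i=\sum_Y\ell_Y\). Let \(\ell_i(e)\) be the sum of \(\ell_Y\) over the selected parts with \(e\in\partial Y\). Apart from rounding, the vote multiplies the mass of a true expert of \(e\) by \(\exp(\ell_i(e))\). Since no selected part is weak,
\begin{equation}\label{eq:loss}
\theta\ell_i\ \le\ \sum_{e\in D\setminus C}w_e\ell_i(e)+\sum_{e\in\Lambda\setminus C}w_e\ell_i(e).
\end{equation}

The true experts created in this round end it with total mass at most \(1\), so
\[
\sum_{e\in\Lambda\setminus C}w_e\exp(\ell_i(e))\ \le\ 4\tau k^s .
\]
Put \(x:=w(\Lambda\setminus C)\le\tau\). If \(x>0\), Jensen's inequality bounds the second sum in \eqref{eq:loss} by \(x\ln(4\tau k^s/x)\le\tau\ln(4k^s)=\theta\alpha\). If \(x=0\), that sum is zero. Writing the first sum as \(\theta d_i\), we get \(\ell_i\le d_i+\alpha\).

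For \(e\in D\setminus C\), the true expert starts with mass \(1/(mk^s)\), is halved at most \(t\) times, and never has mass above \(1\). Hence \(\sum_i\ell_i(e)\le\ln(2^{t+1}mk^s)\), where the sum is over all sampling rounds. Since \(w(D\setminus C)\le b\),
\[
\sum_id_i\ \le\ 56k\ln(2^{t+1}mk^s).
\]
A sampling round has either \(\ell_i>2\alpha\), and then \(\ell_i\le2d_i\), or \(|\cP|<16k^M\), which happens in \(O(\log n_1)\) rounds. So \(\sum_i\ell_i\le2\sum_id_i+O(\alpha\log n_1)\), which is within the bound \eqref{eq:H}.

\emph{The remaining choices.} The two coins and the choice of groups have joint probability at least \(2^{-2k-2}\) per round. The final choice has probability at least \(n^{-16k}\). By Lemma~\ref{lem:advance}, the calls of \textsc{Advance} make at most \(t+4K\ln n=O(k\log n)\) acceptances in all. On a stream with \(j\) terms in \(C\), they make at most \(j\) rejections and earn at most \(j+O(k\log n)\). This proves tracking with \eqref{eq:H}.
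\end{proof}

\begin{theorem}\label{thm:span}
All minimum \(k\)-cuts of a hedgegraph with \(n\) vertices, \(m\) hedges, span at most \(s\), and positive integer weights can be listed deterministically in
\[
\min\{g(k,s),\,n^{O(sk\log k)}\}\cdot(mn)^{O(k)}\log(2w(E))
\]
time, where \(g(k,s)=\exp(k^{O(sk)})\).
\end{theorem}

\begin{proof}
We maintain \(b>0\) and a family \(\mathcal D\) of at most \(9\Gamma_0^2\) sets, such that every minimum \(k\)-cut is within distance \(b\) of a member. Initially \(\mathcal D=\{\varnothing\}\) and \(b=w(E)\).

Apply Lemma~\ref{lem:refine} to every \(D\in\mathcal D\), and let \(\mu\) be the least weight of a listed cut. Then \(\lambda\le\mu\le\lambda+b/28\). Keep the listed cuts of weight at most \(\mu+b/28\), and greedily choose among them a maximal family \(\mathcal D'\) with pairwise distances at least \(6b/14\). Lemma~\ref{lem:separated}, applied with \(b/14\), gives \(|\mathcal D'|<9\Gamma_0^2\).

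Let \(C\) be a minimum \(k\)-cut, and let \(C'\) be a listed cut with \(w(C'\setminus C)\le b/28\). Then \(C'\) is kept. Minimality gives \(w(C\setminus C')\le w(C'\setminus C)\), so \(C'\) is within distance \(b/14\) of \(C\). By maximality, a member of \(\mathcal D'\) is within distance \(7b/14=b/2\) of \(C\). We continue with \(\mathcal D'\) and \(b/2\).

Once \(b<1\), the family contains every minimum \(k\)-cut, and we output its lightest members. The time bound follows from Lemma~\ref{lem:refine} and the definition of \(n_1\).
\end{proof}

\section{Extensions}

\subsection{Labelled matroids and \texorpdfstring{\(k\)}{k}-cuts}

Let \(N\) be a matroid, and let each \textbf{label} \(e\in E\) be a set \(X_e\) of its elements. The polymatroid of this \textbf{labelled matroid} is \(f(A):=r_N(\bigcup_{e\in A}X_e)\). Hedgegraphs are labelled graphic matroids.

\begin{lemma}\label{lem:labels}
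If every loopless minor of \(N\) of positive rank has cogirth-density ratio at most \(c\) under every positive weight function, then \(f\) is \(c\)-dense under every positive weight function.
\end{lemma}

\begin{proof}
A minor of \(f\) is the polymatroid of a labelled minor of \(N\), so it suffices to bound the cogirth of \(f\) when \(f(E)\ge1\). Choose a basis \(B_e\) of each \(X_e\), restrict \(N\) to \(\bigcup_eB_e\), and give each element \(x\) the weight \(\sum_{e:x\in B_e}w_e\). This matroid has rank \(f(E)\) and total weight \(\sum_ew_ef(e)\). It therefore has a cocircuit of weight at most \(c\sum_ew_ef(e)/f(E)\). The labels \(e\) for which \(B_e\) meets this cocircuit form a cut of \(f\) of no greater weight.
\end{proof}

For \(1\le k\le f(E)\), the \textbf{truncation} \(T_{k-1}(f)\) is the polymatroid \(\min\{f,\ f(E)-k+1\}\). Its cuts are the sets whose removal lowers the rank of \(f\) by at least \(k\). The next lemma is the polymatroid analogue of \citep[Lemma 12]{CXZ26}.

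\begin{lemma}\label{lem:truncation}
If \(f\) is \(c\)-dense, then \(T_{k-1}(f)\) is \(kc\)-dense.
\end{lemma}

\begin{proof}
Every minor of \(T_{k-1}(f)\) of positive rank is \(T_{j-1}\) of a minor of \(f\) for some \(j\le k\). So it suffices to bound the cogirth of \(f':=T_{k-1}(f)\), whose rank is \(r':=f(E)-k+1\). First delete each element with \(f(e)\ge r'\), at cost \(w_e=w_ef'(e)/r'\). Let \(X\) be the set of the other elements. While the remaining elements have rank at least \(r'\) in \(f\), delete a minimum cut of the restriction of \(f\) to them. This happens at most \(k\) times, and each time it costs at most \(c\sum_{e\in X}w_ef'(e)/r'\). The deleted elements form a cut of \(f'\) of the required weight.
\end{proof}

\begin{corollary}\label{cor:hedge}
Theorems~\ref{thm:ptas}, \ref{thm:real}, and \ref{thm:integer} apply to hedge \(k\)-cut with \(c=2k\) and \(r\le n\). In particular, a \((1+\eps)\)-approximate minimum hedge \(k\)-cut is computable deterministically in \(m^{O(1)}n^{O(k\log(1/\eps))}\) time. With \(c=4k(p+1)\), the same theorems apply to lowering by \(k\) the rank of a labelled rank-\(p\) perturbed graphic matroid.
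\end{corollary}

\begin{proof}
A loopless graphic matroid has ratio at most \(2\), as witnessed by the edges at a non-isolated vertex of least weighted degree. If a hedgegraph has \(j<k\) connected components, then its \(k\)-cuts are the sets whose removal lowers the rank by at least \(k-j\). Lemmas~\ref{lem:labels} and \ref{lem:truncation} give the first claim.

A rank-\(p\) perturbed graphic matroid is represented over \(\mathbb F_2\) by the sum of the incidence matrix of a graph and a matrix of rank at most \(p\). By \citep[Lemma 7]{CXZ26}, its loopless minors of rank at least \(4p+2\) have ratio at most \(4(p+1)\) under all weights. The same bound holds in smaller rank, since the ratio never exceeds the rank. The two lemmas again apply.
\end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:lower}
Let \(c\ge2\) and \(r\ge4c^2\) be integers. There is an integer \(t\le r\) with \((c/6)\ln r\le t\le c\ln r+1\) such that the following hold for randomized algorithms that succeed with probability \(2/3\) on all \(c\)-dense polymatroids of rank \(r\) with \(m\) elements and unit weights.
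\begin{enumerate}
\item For \(\eps\le1/16\) and \(m=\lfloor t/\eps\rfloor\), finding a \((1+\eps)\)-approximate minimum cut takes \(\Omega((1/\eps)^{t/2})\) oracle calls.
\item For \(m>t\), finding a minimum cut takes \(\Omega\bigl(\binom mt\bigr)\) oracle calls, even if \(\lambda\le m-t+1\) is promised.
\end{enumerate}
\end{theorem}

\begin{proof}
Put \(\rho_0:=r\) and \(\rho_{j+1}:=\rho_j-\lceil\rho_j/c\rceil\), and let \(t\) be the first index with \(\rho_t=0\). Since \(c\ge2\), we have \(\rho_{t-1}=1\). Clearly \(t\le r\), and \(\rho_{j+1}\le(1-1/c)\rho_j\) gives \(t\le c\ln r+1\). While \(\rho_j\ge2c\), we have \(\rho_{j+1}\ge\exp(-3/c)\rho_j\). Hence \(t\ge(c/3)\ln(r/(2c))\ge(c/6)\ln r\).

The differences \(\rho_j-\rho_{j+1}\) do not increase, so \(f_0(A):=r-\rho_{|A|}\) is a polymatroid. Its cogirth is \(m-t+1\). For \(F\subsetneq E\) with \(|F|\ge t\), let \(f_F\) agree with \(f_0\), except that \(f_F(A):=r-1\) when \(A\subseteq F\) and \(|A|\ge t\). This function is monotone. To check submodularity, take distinct \(e,x\notin A\). If \(|A|\le t-2\), then
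\[
f_F(e\mid A+x)\ \le\ f_0(e\mid A+x)\ \le\ f_0(e\mid A)\ =\ f_F(e\mid A).
\]
If \(|A|\ge t-1\), then \(f_F(e\mid A+x)\) is zero unless \(A+x\subseteq F\) and \(e\notin F\), and in that case both marginals equal \(1\). So \(f_F\) is a polymatroid, and its cogirth is \(m-|F|\).

In both polymatroids, every nonzero marginal at a nonspanning set \(A\) is at least \(\rho(A)/c\). The elements of nonzero value form a cut of any minor of positive rank, so both polymatroids are \(c\)-dense.

Choose \(F\) uniformly among the sets of a fixed size \(\phi\). A fixed query distinguishes \(f_F\) from \(f_0\) with probability at most \(\binom\phi t/\binom mt\le(\phi/m)^t\). By a union bound over the queries made on \(f_0\), distinguishing the two with constant advantage takes \(\Omega\bigl(\binom mt/\binom\phi t\bigr)\) queries. Taking \(\phi=t\) proves the second claim. For the first, take \(\phi=2t\). Then \((1+\eps)(m-2t)<m-t+1\), so the weight of an approximate minimum cut distinguishes the two polymatroids, and \(\phi/m\le4\eps\le\sqrt\eps\).
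\end{proof}

The first bound is \(r^{\Omega(c\log(1/\eps))}\) and matches Theorem~\ref{thm:ptas}. Since \(\binom mt\ge(m/t)^t\), the second matches Theorem~\ref{thm:real} when \(m\ge r^2\) and Theorem~\ref{thm:integer} when \(m\ge2t\), in each case up to a constant factor in the exponent.

\end{document}
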